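\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=1.3in]{geometry}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\hs}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the dimension shift for topological phases]{On the dimension shift in the $K$-theory of topological phases}
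\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thiang's periodicity and dimension shift theorem for gapped free-fermion phases, in its full generality and for all ten symmetry classes. The original argument relies on two structure theorems of Packer and Raeburn and on the real and complex Connes--Thom isomorphisms. None of these is used here. Instead, one explicit family of homomorphisms, controlled by one Hilbert--Schmidt estimate, shows that the symmetry algebra of a half-space has zero $K$-theory. The dimension shift is then a connecting map in a long exact sequence. The argument is the same over $\R$ and $\C$, and it involves no dual action, Takai duality or Kasparov product.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{thiang}, Thiang derived the Periodic Table of Kitaev \cite{kitaev} from the $K$-theory of symmetry algebras. He attaches a graded twisted crossed product $\tilde{\cA}$ to the symmetries of a free-fermion system, and measures differences between gapped Hamiltonians by a group $\mathbf{K}_0(\tilde{\cA})$. His main theorem identifies this group with an ordinary $K$-theory group, of degree $n-d$. The integer $n$ is fixed by time-reversal and charge-conjugation, and $d$ counts the continuous translations. The substance of the theorem is that the shift by $d$ is insensitive to how the translations enter. They may be projectively realised, they may act on the other symmetries, and they need only form a quotient of the symmetry group.

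In \cite{thiang}, this insensitivity is imported from the Connes--Thom isomorphism, after the symmetry algebra has been decomposed and untwisted. We prove it directly. Cutting space in half along one direction produces an algebra $\cW$, generated by the symmetries and by functions $f(y)$ of the coordinate normal to the cut. It is an extension of the $d$-dimensional symmetry algebra by the stabilised $(d-1)$-dimensional one. As in Rieffel's work \cite{rieffel}, it suffices to show that $\cW$ has zero $K$-theory.

For this we introduce a second coordinate $x\in\R$ and a length $\ell\geq 0$, and make the substitution
\begin{equation}\label{eq:idea}
 f(y)\ \longmapsto\ f\bigl(\min(x/\ell,\,y)\bigr).
\end{equation}
It respects the symmetries, provided that a symmetry which moves $y$ by $t$ also moves $x$ by $\ell t$. We compare the resulting homomorphism with its conjugate by a fixed unitary convolution operator in $x$. As $\ell\to\infty$ the two become equal, because \eqref{eq:idea} varies slowly in $x$. At $\ell=0$ the right side of \eqref{eq:idea} is $f(y)$ times a step function of $x$, and the two differ by exactly one copy of the identity map of $\cW$. Hence the identity of $\cW$ is zero in $K$-theory.

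The background we assume is listed in Section \ref{sec:prelim}. It consists of formal properties of $K$-theory and crossed products, and of Karoubi's classical comparison of $\mathbf{K}_0$ with the ordinary $K$-groups. That comparison, which \cite{thiang} also quotes, is needed to relate the two sides of the theorem even when $d=0$. It plays no part in our proof of the shift by $d$. No result proved in \cite{thiang} is used.

\subsection{Outline}
Section \ref{sec:literature} compares the argument with earlier ones, and Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:CT} we split off time-reversal and charge-conjugation. The half-space algebra is constructed in Section \ref{sec:halfspace}, and its $K$-theory is shown to vanish in Section \ref{sec:vanishing}. Thiang's theorem is stated and deduced in Section \ref{sec:shift}, as Theorem \ref{thm:main}.

\section{Remarks on earlier proofs}\label{sec:literature}
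The following points indicate what has been removed from the proof and what has been borrowed.

\begin{enumerate}
\item The proof in \cite{thiang} writes the symmetry algebra as an iterated twisted crossed product by $\R$, using the decomposition theorem of Packer--Raeburn \cite{packerraeburn}, extended to real graded algebras. It removes each twist with their stabilisation theorem, and then quotes the Connes--Thom isomorphism \cite{connes,kasparov,schroder}. We keep the group and its scalar cocycle intact, so no operator-valued cocycle arises and nothing has to be untwisted.

\item The usual proofs of the Connes--Thom isomorphism construct a map, construct a second map in the opposite direction, and compute the composites. Connes \cite{connes} defines his map by perturbing the action until it fixes a given projection, and inverts it using the dual action and Takai duality. Fack--Skandalis \cite{fackskandalis} compute the Kasparov product of the Thom elements of an action and its dual. Kasparov \cite{kasparov} uses Dirac and dual Dirac elements in equivariant $KK$-theory. Further treatments are in \cite{enn,cty} and Chapter 10 of \cite{cmr}. We construct no inverse, and the only index computation is the solution of $\xi'=-\xi$.

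\item The closest earlier proof is that of Rieffel \cite{rieffel}; see also Section 10.9 of \cite{blackadar}. We take from it the Wiener--Hopf extension and the reduction to a vanishing statement. Rieffel obtains the vanishing indirectly, through Takai duality and Connes' perturbation lemma. Proposition \ref{prop:vanishing} replaces both. The same extension underlies the bulk-edge correspondence \cite{ksb,sbs}.

\item Several other ingredients are well known. Lemma \ref{lem:ideal} is a case of Mackey--Green imprimitivity \cite{green}; we prove it so as to cover real scalars and Borel cocycles. The operator of Lemma \ref{lem:shift} is classical in Wiener--Hopf theory. Rescaling an action to the trivial one is a device found in \cite{fackskandalis}. Pairs of homomorphisms which agree modulo an ideal are Cuntz's quasi-homomorphisms \cite{cuntz83}, and his proof of Bott periodicity \cite{cuntz84} is the model for showing directly that a Toeplitz-type algebra has no $K$-theory. What appears to be new is the family \eqref{eq:idea}, which maps the half-space algebra to operators over itself and so gives the vanishing in one step.
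\end{enumerate}

\section{Twisted crossed products and $K$-theory}\label{sec:prelim}
Let $\F$ be $\R$ or $\C$. We adopt the standing assumptions of \cite{thiang}: groups are locally compact, second countable and amenable, cocycles are Borel and normalised, and $C^*$-algebras are separable, apart from multiplier algebras $\cM(\cdot)$. Algebras need not have units. Functions are $\F$-valued, and tensor products are maximal and taken over $\F$. Appendix \ref{app} gives references for the facts in this section.

\subsection{Crossed products with a scalar cocycle}
Let a group $G$ act on a $C^*$-algebra $\cD$ over $\F$, and let $\sigma$ be a $2$-cocycle on $G$ with values in $\{z\in\F:|z|=1\}$. The twisted crossed product $\cD\rtimes_\sigma G$ is the closure of the elements $\int_G F(g)u_g\,\dee g$, with $F\in L^1(G,\cD)$. Here the $u_g$ are unitary multipliers satisfying
\begin{equation}\label{eq:cov}
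 u_gu_h=\sigma(g,h)u_{gh},\qquad u_gfu_g^*=g\cdot f,\qquad g,h\in G,\ f\in\cD.
\end{equation}
We write $C^*(G,\sigma)=\F\rtimes_\sigma G$. The following properties are standard.
\begin{itemize}
\item[(C1)] If a $*$-homomorphism $\pi:\cD\to\cM(\cJ)$ and a strictly Borel family of unitaries $v_g\in\cM(\cJ)$ satisfy \eqref{eq:cov}, then $\int F(g)u_g\,\dee g\mapsto\int\pi(F(g))v_g\,\dee g$ extends to a $*$-homomorphism $\cD\rtimes_\sigma G\to\cM(\cJ)$.
\item[(C2)] The functor $(\cdot)\rtimes_\sigma G$ preserves short exact sequences.
\item[(C3)] The regular representation of $\cD\rtimes_\sigma G$ induced from a faithful representation of $\cD$ is faithful.
\end{itemize}

\subsection{Ordinary $K$-theory}
Fix an ungraded $C^*$-algebra $\cB$ over $\F$, and put
\[
 H_j(\cD)\coloneqq K_j(\cB\otimes\cD).
\]
The degree is read modulo $8$ if $\F=\R$ and modulo $2$ if $\F=\C$. The functors $H_j$ are homotopy invariant, are additive on orthogonal sums of $*$-homomorphisms, and turn short exact sequences into long exact sequences. They are also stable: if $\cK$ denotes the compact operators on $\hs\coloneqq L^2(\R)$ and $q\in\cK$ is a rank-one projection, then $a\mapsto q\otimes a$ induces an isomorphism $H_j(\cD)\cong H_j(\cK\otimes\cD)$.

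\subsection{The difference-group}
For a unital graded $C^*$-algebra $\cA$, consider triples $(E,\Gamma_1,\Gamma_2)$, in which $E$ is a finitely-generated projective $\cA$-module and $\Gamma_1,\Gamma_2$ are gradings of $E$ compatible with that of $\cA$. The group $\mathbf{K}_0(\cA)$ consists of such triples under direct sum, modulo those whose two gradings are homotopic. For non-unital $\cA$, it is the kernel of $\mathbf{K}_0(\cA^+)\to\mathbf{K}_0(\F)$.

Let $Cl_{r,s}$ be the real Clifford algebra with $r$ odd generators of square $-1$ and $s$ of square $+1$, and let $\C l_n$ be the complex Clifford algebra. Karoubi's comparison theorem says that, for ungraded $\cD$,
\begin{equation}\label{eq:karoubi}
\begin{aligned}
 \mathbf{K}_0(\cD\otimes Cl_{r,s})&\cong K_{s-r}(\cD),\qquad \mathbf{K}_0(\cD\otimes\mathbb{H})\cong K_4(\cD) &&\quad(\F=\R),\\
 \mathbf{K}_0(\cD\otimes\C l_n)&\cong K_n(\cD) &&\quad(\F=\C),
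\end{aligned}
\end{equation}
where the quaternions $\mathbb{H}$ are purely even.

\section{$CT$-symmetries and the Clifford factor}\label{sec:CT}
The symmetry data of \cite{thiang} consist of a group $\tilde G$, continuous homomorphisms $\phi,c:\tilde G\to\{\pm1\}$, and a $\mathrm{U}(1)$-valued cocycle $\sigma$ satisfying
\begin{equation}\label{eq:cocycle}
 \sigma(g,h)\sigma(gh,k)=\sigma(h,k)^{\phi(g)}\sigma(g,hk).
\end{equation}
Put $\F=\C$ if $\phi\equiv1$, and $\F=\R$ otherwise. Let $\cB$ be an ungraded $C^*$-algebra over $\F$. On $\cB\otimes_\F\C$, let $\alpha_g$ be the identity if $\phi(g)=1$ and complex conjugation if $\phi(g)=-1$. The \emph{symmetry algebra}
\[
 \tilde{\cA}\coloneqq(\cB\otimes_\F\C)\rtimes_{(\alpha,\sigma)}\tilde G
\]
is the twisted crossed product over $\F$ which is universal for the relations \eqref{eq:cov}, graded so that $u_g$ is odd exactly when $c(g)=-1$. The theorem concerns data for which
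\begin{equation}\label{eq:split}
 \tilde G=\tilde G_0\times A,\qquad \tilde G_0=\ker(\phi,c),\qquad \sigma(g,a)=\sigma(a,g)=1\quad(g\in\tilde G_0,\ a\in A).
\end{equation}
Then $(\phi,c)$ identifies $A$ with a subgroup of $\{\pm1\}^2=\{1,T,C,S\}$, where $T=(-1,1)$, $C=(-1,-1)$ and $S=CT$. Let $\cC_A\coloneqq\C\rtimes_{(\alpha,\sigma)}A$, and write $\mathsf{T},\mathsf{C},\mathsf{S}$ for $u_T,u_C,u_S$, where present.

We recall the usual identification of $\cC_A$; compare Section 6 of \cite{thiang}. The scalars $\mathsf{T}^2$ and $\mathsf{C}^2$ commute with an antilinear element, so they are $\pm1$. If $A=\{1,S\}$, a change of phase gives $\mathsf{S}^2=1$. If $A=\{1,T\}$, the even anticommuting elements $\im,\mathsf{T}$ generate $M_2(\R)$ or $\mathbb{H}$. If $A=\{1,C\}$, then $\mathsf{C},\im\mathsf{C}$ are odd anticommuting generators, both of square $\mathsf{C}^2$. If $A$ has order four, a change in the phase of $\mathsf{C}$ makes it commute with $\mathsf{T}$. Then $\mathsf{C},\im\mathsf{C},\im\mathsf{C}\mathsf{T}$ are odd anticommuting generators, with squares $\mathsf{C}^2,\mathsf{C}^2,-\mathsf{C}^2\mathsf{T}^2$. Counting dimensions gives Table \ref{table}.

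\begin{table}[ht]
\centering
\begin{tabular}{l|l|cc|l|c}
Class & Generators of $A$ & $\mathsf{C}^2$ & $\mathsf{T}^2$ & $\cC_A$ & $n$\\ \hline
AI & $T$ & & $+1$ & $M_2(\R)$, even & $0$\\
BDI & $C,T$ & $+1$ & $+1$ & $Cl_{1,2}$ & $1$\\
D & $C$ & $+1$ & & $Cl_{0,2}$ & $2$\\
DIII & $C,T$ & $+1$ & $-1$ & $Cl_{0,3}$ & $3$\\
AII & $T$ & & $-1$ & $\mathbb{H}$, even & $4$\\
CII & $C,T$ & $-1$ & $-1$ & $Cl_{3,0}$ & $5$\\
C & $C$ & $-1$ & & $Cl_{2,0}$ & $6$\\
CI & $C,T$ & $-1$ & $+1$ & $Cl_{2,1}$ & $7$\\ \hline\hline
A & none & & & $\C l_0$ & $0$\\
AIII & $S$ & & & $\C l_1$ & $1$
\end{tabular}
\medskip
\caption{The algebra $\cC_A$ and its degree $n$. In the real classes, $n$ is the residue modulo $8$ which is written $s-r$ in \cite{thiang}.}\label{table}
\end{table}

\begin{lemma}\label{lem:clifford}
Assume \eqref{eq:split}. Then $\sigma$ is $\F$-valued on $\tilde G_0$, and $\mathbf{K}_0(\tilde{\cA})\cong H_n(C^*(\tilde G_0,\sigma))$, with $n$ as in Table \ref{table}.
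\end{lemma}
\begin{proof}
By \eqref{eq:cocycle}, the symbols $zu_k$, with $z\in\mathrm{U}(1)$ and $k\in\tilde G$, form a group under the rules \eqref{eq:cov}. Let $g,h\in\tilde G_0$ and $a,b\in A$. By \eqref{eq:split}, $u_au_g=u_{ga}=u_gu_a$. Hence $u_a$ commutes with $\sigma(g,h)=u_gu_hu_{gh}^{-1}$, so this scalar is real if some $a$ has $\phi(a)=-1$. It also follows that $\sigma(ga,hb)=\sigma(g,h)\sigma(a,b)$.

A covariant representation of the symmetry data is therefore the same as three mutually commuting non-degenerate representations, of $\cB$, $C^*(\tilde G_0,\sigma)$ and $\cC_A$. Thus
\[
 \tilde{\cA}\cong\cB\otimes C^*(\tilde G_0,\sigma)\otimes\cC_A,
\]
with the grading carried by the last factor. Now apply \eqref{eq:karoubi}, together with $K_0(M_2(\cD))\cong K_0(\cD)$ in class AI.
\end{proof}

\section{The half-space algebra}\label{sec:halfspace}
In this section and the next, $G$ is a group with an $\F$-valued cocycle $\sigma$, and $p:G\to\R$ is a continuous surjective homomorphism with kernel $N$. Since $G$ is second countable, $p$ identifies $G/N$ with $\R$ topologically.

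Let $X=(-\infty,+\infty]$. We regard $C_0(X)$ as the continuous functions on $[-\infty,+\infty]$ which vanish at $-\infty$, and let $G$ act by $(g\cdot f)(y)=f(y-p(g))$. The \emph{half-space algebra}, or Wiener--Hopf algebra, is $\cW\coloneqq C_0(X)\rtimes_\sigma G$. By (C2), evaluation at $+\infty$ gives an exact sequence
\begin{equation}\label{eq:WH}
 0\longrightarrow C_0(\R)\rtimes_\sigma G\longrightarrow\cW\longrightarrow C^*(G,\sigma)\longrightarrow0.
\end{equation}
The ideal is identified by writing its elements as integral operators.

\begin{lemma}\label{lem:ideal}
$C_0(\R)\rtimes_\sigma G\cong\cK\otimes C^*(N,\sigma)$.
\end{lemma}
\begin{proof}
Represent the left side on $L^2(G)$, with $f$ acting as multiplication by $f\circ p$, and $u_g$ by $(\lambda_g\xi)(gh)=\sigma(g,h)\xi(h)$. This is the regular representation induced from evaluation at $0\in\R$. The twisted right translations commute with $\lambda$, and carry this representation to those induced from all the other points of $\R$. It is therefore faithful, by (C3). So is the regular representation $\lambda^N$ of $C^*(N,\sigma)$.

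Choose a Borel section $x\mapsto\gamma_x$ of $p$ which takes compact sets to relatively compact sets (Lemma 1.1 of \cite{mackey52}). In the coordinates $\gamma_xm$, with $x\in\R$ and $m\in N$, Haar measure is $\dee x\,\dee m$. Identify $\xi\in L^2(G)$ with $\eta\in L^2(\R,L^2(N))$ by $\eta(x)(m)=\overline{\sigma(\gamma_x,m)}\,\xi(\gamma_xm)$. If $g=\gamma_xm\gamma_y^{-1}$, the cocycle identity for the triples $(g,\gamma_y,m')$ and $(\gamma_x,m,m')$, $m'\in N$, gives
\[
 (\lambda_g\eta)(x)=\omega\,\lambda^N_m\eta(y),\qquad\omega=\sigma(g,\gamma_y)\overline{\sigma(\gamma_x,m)}.
\]
For fixed $x$, the pairs $(y,m)$ parametrise $g\in G$, and $\dee g=\Delta(\gamma_y)^{-1}\dee y\,\dee m$, where $\Delta$ is the modular function of $G$. So for a function $F$ on $\R\times G$, the operator $\int F(\cdot,g)\lambda_g\,\dee g$ is
\begin{gather*}
 (I_k\eta)(x)=\int_\R\int_N k(x,y,m)\,\lambda^N_m\eta(y)\,\dee m\,\dee y,\\
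 k(x,y,m)=\omega\,\Delta(\gamma_y)^{-1}F(x,\gamma_xm\gamma_y^{-1}).
\end{gather*}
The map $F\mapsto k$ is a bijection between the bounded, compactly supported Borel functions on $\R\times G$ and those on $\R^2\times N$. When supports lie in a fixed compact set, Cauchy--Schwarz bounds $\norm{I_k}$ by a constant times $\norm{k}_2$, and hence by a constant times $\norm{F}_2$. The norm closure of the set of all $I_k$ is therefore unchanged if we allow only continuous $F$, or only finite sums of products $k_1(x)k_2(y)k_3(m)$. The first choice gives $C_0(\R)\rtimes_\sigma G$, and the second gives $\cK\otimes C^*(N,\sigma)$.
\end{proof}

\section{The $K$-theory of the half-space algebra}\label{sec:vanishing}
\subsection{A unitary convolution operator}
On $\hs=L^2(\R)$, let $(U_t\xi)(x)=\xi(x-t)$, let $P$ be the projection onto $L^2(0,\infty)$, and put
\[
 w\coloneqq1-2\int_0^\infty e^{-t}U_t\,\dee t.
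\]
This operator is defined over $\R$ and commutes with every $U_t$. It is unitary, since its Fourier multiplier is $(\im k-1)/(\im k+1)$.

\begin{lemma}\label{lem:shift}
$wPw^*=P-q$, where $q\leq P$ is a projection of rank one.
\end{lemma}
\begin{proof}
Since $w$ maps $P\hs$ into itself, $P-wPw^*$ is the projection onto the vectors $\xi\in P\hs$ with $Pw^*\xi=0$. This condition reads $\xi(x)=2e^x\int_x^\infty e^{-z}\xi(z)\,\dee z$ for $x>0$. It implies $\xi'=-\xi$, and it is satisfied by $e^{-x}$.
\end{proof}

For $f\in C_0(X)$, $\ell\geq0$ and $y\in X$, define
\[
 f_{\ell,y}(x)\coloneqq f\bigl(\min(x/\ell,\,y)\bigr),\qquad x\neq0,
\]
where $x/0=\pm\infty$ according to the sign of $x$. We regard $f_{\ell,y}$ as a multiplication operator on $\hs$. For each $x\neq0$, the value $f_{\ell,y}(x)$ is continuous in $(\ell,y)\in[0,\infty)\times X$, so this bounded family of operators is $*$-strongly continuous. Moreover,
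\begin{equation}\label{eq:identities}
 f_{0,y}=f(y)P,\qquad U_{\ell t}\,f_{\ell,y-t}\,U_{\ell t}^*=\bigl(f(\cdot-t)\bigr)_{\ell,y}.
\end{equation}
The second identity holds because $\min(x/\ell-t,\,y-t)=\min(x/\ell,\,y)-t$.

\begin{lemma}\label{lem:commutator}
For each $f\in C_0(X)$, the function $(\ell,y)\mapsto[w,f_{\ell,y}]$ belongs to $C_0([0,\infty)\times X,\cK)$.
\end{lemma}
\begin{proof}
By density, we may assume that $f$ is $L$-Lipschitz on $\R$, and constant on $(-\infty,-R]$ and on $[R,\infty]$. We have $([w,f_{\ell,y}]\xi)(x)=\int_0^\infty\kappa_{\ell,y}(x,t)\xi(x-t)\,\dee t$, where
\[
 \kappa_{\ell,y}(x,t)=2e^{-t}\bigl(f_{\ell,y}(x)-f_{\ell,y}(x-t)\bigr).
\]
The Hilbert--Schmidt norm of the commutator is $\norm{\kappa_{\ell,y}}_2$. The function $f_{\ell,y}$ equals $0$ for $x<-\ell R$ and $f(y)$ for $x>\ell R$. Hence $\kappa_{\ell,y}$ is supported in $-\ell R\leq x\leq\ell R+t$, where it is bounded by $4\norm{f}_\infty e^{-t}$. By dominated convergence, $(\ell,y)\mapsto\kappa_{\ell,y}$ is continuous into $L^2$, including at $\ell=0$ and at $y=+\infty$. It vanishes for $y\leq-R$. Finally, $f_{\ell,y}$ is $(L/\ell)$-Lipschitz for $\ell>0$, so
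\[
 \norm{\kappa_{\ell,y}}_2^2\leq\frac{4L^2}{\ell^2}\int_0^\infty t^2e^{-2t}(2\ell R+t)\,\dee t.
\]
This tends to $0$ as $\ell\to\infty$, uniformly in $y$.
\end{proof}

\subsection{Vanishing}
\begin{proposition}\label{prop:vanishing}
$H_j(\cW)=0$ for every $j$.
\end{proposition}
\begin{proof}
Let $\cZ=C_0([0,\infty),\cK)$ and $\cJ=\cZ\otimes\cW$. The algebra $\cJ$ is a cone, so $H_*(\cJ)=0$.

The family $(f_{\ell,y})$ is a multiplier of $C_0([0,\infty)\times X,\cK)=\cZ\otimes C_0(X)$, and thus defines a multiplier $\pi(f)$ of $\cJ$. Clearly $\pi$ is a $*$-homomorphism. The family $V_t=(U_{\ell t})_{\ell\geq0}$ is a unitary multiplier of $\cZ$, strictly continuous in $t$. Put $v_g=V_{p(g)}\otimes u_g$. Then $v_gv_h=\sigma(g,h)v_{gh}$, and the second identity in \eqref{eq:identities} says that $v_g\pi(f)v_g^*=\pi(g\cdot f)$. By (C1), we obtain a $*$-homomorphism
\[
 \Pi:\cW\longrightarrow\cM(\cJ).
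\]
Evaluation at $\ell=0$ takes $\pi(f)$ to $P\otimes f$ and $v_g$ to $1\otimes u_g$. It therefore takes $\Pi(a)$ to $P\otimes a$, for every $a\in\cW$.

Regard $w$ as a multiplier of $\cJ$, constant in $\ell$. It commutes with each $v_g$. So for $a=\int F(g)u_g\,\dee g$,
\[
 [w,\Pi(a)]=\int_G b(g)(1\otimes u_g)\,\dee g,\qquad b(g)=[w,\pi(F(g))]\,(V_{p(g)}\otimes1).
\]
By Lemma \ref{lem:commutator}, $b\in L^1(G,\cZ\otimes C_0(X))$. Approximating $b$ by finite sums of functions $z\otimes F'(\cdot)$, with $z\in\cZ$ and $F'\in L^1(G,C_0(X))$, shows that the integral lies in $\cJ$. By continuity, $w\Pi(a)w^*-\Pi(a)\in\cJ$ for all $a\in\cW$.

Now form the $C^*$-algebra
\[
 \cE=\{(a,m)\in\cW\oplus\cM(\cJ)\,:\,m-\Pi(a)\in\cJ\}.
\]
The projection $\cE\to\cW$ is surjective with kernel $\cJ$, so it induces an isomorphism on $H_j$. Its two sections $a\mapsto(a,\Pi(a))$ and $a\mapsto(a,w\Pi(a)w^*)$ must then induce the same map. Evaluate the second component at $\ell=0$. By Lemma \ref{lem:shift}, we find that the homomorphisms
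\[
 a\mapsto P\otimes a,\qquad a\mapsto(P-q)\otimes a,
\]
from $\cW$ to $(\cK+\F P)\otimes\cW$, agree on $H_j$. By additivity, $a\mapsto q\otimes a$ induces the zero map from $H_j(\cW)$ to $H_j((\cK+\F P)\otimes\cW)$.

This map is also injective. Indeed, it is the stability isomorphism onto $H_j(\cK\otimes\cW)$, followed by the map induced by the inclusion of the ideal in the split extension
\[
 0\longrightarrow\cK\otimes\cW\longrightarrow(\cK+\F P)\otimes\cW\longrightarrow\cW\longrightarrow0.
\]
Hence $H_j(\cW)=0$.
\end{proof}

\section{Periodicity and dimension shifts}\label{sec:shift}
\begin{corollary}[Dimension shifts]\label{cor:shift}
Let $1\to G_0\to G\xrightarrow{\rho}\R^d\to1$ be an extension of groups, and let $\sigma$ be an $\F$-valued cocycle on $G$. Then $H_j(C^*(G,\sigma))\cong H_{j-d}(C^*(G_0,\sigma))$ for every $j$.
\end{corollary}
\begin{proof}
Suppose $d=1$. By Proposition \ref{prop:vanishing}, the connecting map of \eqref{eq:WH} is an isomorphism from $H_j(C^*(G,\sigma))$ to $H_{j-1}(C_0(\R)\rtimes_\sigma G)$. By Lemma \ref{lem:ideal} and stability, the latter group is $H_{j-1}(C^*(G_0,\sigma))$. For general $d$, apply this to each of the closed subgroups $G_i=\rho^{-1}(\R^i\times\{0\})$, $1\leq i\leq d$, taking for $p$ the $i$-th coordinate of $\rho$. Its kernel in $G_i$ is $G_{i-1}$.
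\end{proof}

We come to the main theorem of \cite{thiang}.\footnote{This is Theorem 11.5 in the arXiv text. The labels $\phi\equiv1$ and $\phi\not\equiv1$ are interchanged in the formula displayed there; the surrounding definitions and the proof make clear that the real case is $\phi\not\equiv1$. As in that proof, $G_0$ is the normal subgroup of the extension and $\R^d$ is the quotient. Our $\cB$ is Thiang's $\cB^{\mathrm{ev}}$ in the complex case, and his $\cB^{\mathrm{ev}}_\R$ in the real case.}

\begin{theorem}[Thiang's periodicity and dimension shift theorem]\label{thm:main}
Let $(\tilde G,\phi,c,\sigma)$ be symmetry data satisfying \eqref{eq:split}. Let $\cB$ be an ungraded $C^*$-algebra, complex if $\phi\equiv1$ and real otherwise, and let $\tilde{\cA}$ be the associated graded symmetry algebra. Suppose that there is an extension
\[
 1\longrightarrow G_0\longrightarrow\tilde G_0\longrightarrow\R^d\longrightarrow1.
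\]
Then, with $n$ given by Table \ref{table},
\[
 \mathbf{K}_0(\tilde{\cA})\cong K_{n-d}\bigl(\cB\rtimes_{(1,\sigma)}G_0\bigr).
\]
The crossed product and its $K$-theory are complex if $\phi\equiv1$, and real otherwise.
\end{theorem}
\begin{proof}
Lemma \ref{lem:clifford} and Corollary \ref{cor:shift} give
\[
 \mathbf{K}_0(\tilde{\cA})\cong H_n(C^*(\tilde G_0,\sigma))\cong H_{n-d}(C^*(G_0,\sigma))=K_{n-d}(\cB\otimes C^*(G_0,\sigma)).
\]
Since $G_0$ acts trivially on $\cB$, we have $\cB\otimes C^*(G_0,\sigma)\cong\cB\rtimes_{(1,\sigma)}G_0$.
\end{proof}

For $\cB=\F$ and trivial $G_0$, the groups are $K_{n-d}(\R)$ and $K_{n-d}(\C)$, which are the entries of the Periodic Table. In general, the proof exhibits the shift as a composite of $d$ bulk-to-boundary maps.

\begin{remark}
The same argument proves the Connes--Thom isomorphism itself, over either field. Let $\beta$ be any action of $\R$ on a $C^*$-algebra $\cD$, and take $\cW=(C_0(X)\otimes\cD)\rtimes\R$ for the diagonal action. The proof of Proposition \ref{prop:vanishing} applies with $\pi\otimes\mathrm{id}_\cD$ in place of $\pi$. On $C_0(\R,\cD)$, the substitution $f(y)\mapsto\beta_{-y}(f(y))$ turns the diagonal action into translation alone, so the ideal in \eqref{eq:WH} becomes $\cK\otimes\cD$. Hence $K_j(\cD\rtimes_\beta\R)\cong K_{j-1}(\cD)$.
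\end{remark}

\appendix
\section{Some remarks on the background results}\label{app}
The formal properties of $K$-theory can be found in \cite{blackadar} for complex algebras, and in \cite{schroder,boersemaschochet} for real ones. They pass to $H_j$ because the maximal tensor product with $\cB$ is exact.

Property (C1) is the defining property of the twisted crossed product \cite{busbysmith}. It does not require $\pi$ to be non-degenerate: represent $\cM(\cJ)$ faithfully, and restrict to the essential subspace of $\pi$, which is invariant under the $v_g$. For untwisted complex crossed products, (C2) and (C3) are in Chapters 3 and 7 of \cite{williams}. A scalar cocycle defines a locally compact central extension $G_\sigma$ of $G$ by the circle \cite{mackey58}, which is again amenable. The algebra $\cD\rtimes_\sigma G$ is naturally the direct summand of $\cD\rtimes G_\sigma$ on which the circle acts by its identity character, and it inherits both properties. The real cases follow by complexification. Amenability enters our proof only through (C3).

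For \eqref{eq:karoubi}, see \cite{karoubi68}, Chapter III of \cite{karoubi78}, and Section 1 of \cite{karoubi08}. The non-unital case follows from the unital one in the usual way. For unital $\cA$, the group $\mathbf{K}_0(\cA)$ is the relative group of the functor which forgets the grading of a module. It thus lies in a natural exact sequence with the ordinary $K$-groups of $\cA\hat{\otimes}Cl_{0,1}$ and $\cA$. For $\cC$ a Clifford algebra or $\mathbb{H}$, the five lemma then identifies $\mathbf{K}_0(\cD\otimes\cC)$ with the kernel of the split surjection $\mathbf{K}_0(\cD^+\otimes\cC)\to\mathbf{K}_0(\cC)$, and the isomorphisms \eqref{eq:karoubi} are natural.

\begin{thebibliography}{99}

\bibitem{blackadar} B.~Blackadar. {\em $K$-theory for operator algebras}. Cambridge Univ. Press, 2nd edition, 1998.

\bibitem{boersemaschochet} J.L.~Boersema and C.~Schochet. Real $K$-theory for $C^*$-algebras: just the facts. arXiv:2407.05880.

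\bibitem{busbysmith} R.C.~Busby and H.A.~Smith. Representations of twisted group algebras. {\em Trans. Amer. Math. Soc.}, 149:503--537, 1970.

\bibitem{cty} S.~Chakraborty, X.~Tang, and Y.-J.~Yao. Smooth Connes--Thom isomorphism, cyclic homology, and equivariant quantisation. arXiv:1907.09051.

\bibitem{connes} A.~Connes. An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\R$. {\em Adv. Math.}, 39:31--55, 1981.

\bibitem{cuntz83} J.~Cuntz. Generalized homomorphisms between $C^*$-algebras and $KK$-theory. In {\em Lecture Notes in Math.} 1031, pages 31--45. Springer, 1983.

\bibitem{cuntz84} J.~Cuntz. $K$-theory and $C^*$-algebras. In {\em Lecture Notes in Math.} 1046, pages 55--79. Springer, 1984.

\bibitem{cmr} J.~Cuntz, R.~Meyer, and J.~Rosenberg. {\em Topological and bivariant $K$-theory}. Birkh\"auser, 2007.

\bibitem{enn} G.A.~Elliott, T.~Natsume, and R.~Nest. The Heisenberg group and $K$-theory. {\em $K$-Theory}, 7:409--428, 1993.

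\bibitem{fackskandalis} T.~Fack and G.~Skandalis. Connes' analogue of the Thom isomorphism for the Kasparov groups. {\em Invent. Math.}, 64:7--14, 1981.

\bibitem{green} P.~Green. The structure of imprimitivity algebras. {\em J. Funct. Anal.}, 36:88--104, 1980.

\bibitem{karoubi68} M.~Karoubi. Alg\`ebres de Clifford et $K$-th\'eorie. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 1:161--270, 1968.

\bibitem{karoubi78} M.~Karoubi. {\em $K$-theory: An introduction}. Springer, 1978.

\bibitem{karoubi08} M.~Karoubi. Twisted $K$-theory, old and new. In {\em $K$-theory and noncommutative geometry}, pages 117--149. EMS, 2008.

\bibitem{kasparov} G.G.~Kasparov. $K$-theory, group $C^*$-algebras, and higher signatures (conspectus). In {\em Novikov conjectures, index theorems and rigidity}, pages 101--146. Cambridge Univ. Press, 1995.

\bibitem{ksb} J.~Kellendonk and H.~Schulz-Baldes. Boundary maps for $C^*$-crossed products with $\R$ with an application to the quantum Hall effect. {\em Comm. Math. Phys.}, 249:611--637, 2004.

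\bibitem{kitaev} A.~Kitaev. Periodic table for topological insulators and superconductors. arXiv:0901.2686.

\bibitem{mackey52} G.W.~Mackey. Induced representations of locally compact groups. I. {\em Ann. of Math.}, 55:101--139, 1952.

\bibitem{mackey58} G.W.~Mackey. Unitary representations of group extensions. I. {\em Acta Math.}, 99:265--311, 1958.

\bibitem{packerraeburn} J.A.~Packer and I.~Raeburn. Twisted crossed products of $C^*$-algebras. {\em Math. Proc. Cambridge Philos. Soc.}, 106:293--311, 1989.

\bibitem{rieffel} M.A.~Rieffel. Connes' analogue for crossed products of the Thom isomorphism. In {\em Operator algebras and $K$-theory}, Contemp. Math. 10, pages 143--154. Amer. Math. Soc., 1982.

\bibitem{schroder} H.~Schr\"oder. {\em $K$-theory for real $C^*$-algebras and applications}. Longman, 1993.

\bibitem{sbs} H.~Schulz-Baldes and T.~Stoiber. Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems. arXiv:2206.07781.

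\bibitem{thiang} G.C.~Thiang. On the $K$-theoretic classification of topological phases of matter. {\em Ann. Henri Poincar\'e}, 17:757--794, 2016. arXiv:1406.7366.

\bibitem{williams} D.P.~Williams. {\em Crossed products of $C^*$-algebras}. Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
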